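\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator*{\colim}{colim}

\title{A short proof of the motivic Steinberger theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bachmann, Elmanto and Heller proved that, when $2$ is invertible on the base, the mod $2$ dual motivic Steenrod algebra is generated by $\tau_0$ under ring operations and motivic power operations. We give a short proof, including the construction of the operations. We normalize the total square so that it commutes with both unit maps of $H\Z/2\wedge H\Z/2$, and evaluate it on one cohomology class of the surface $(\A^2\setminus 0)/\pm1$.
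\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The mod $2$ homology of a commutative ring spectrum carries Dyer--Lashof operations $Q^i$, and these often reduce a long list of algebra generators to a short one. The basic example is the dual Steenrod algebra $\F_2[\zeta_1,\zeta_2,\dots]$, where the Milnor generator $\zeta_k$ has degree $2^k-1$.

\begin{theorem}[Steinberger, {\cite[III.2.2]{BMMS}}]
For $k\ge2$, the class $Q^{2^k-2}\zeta_1$ is the conjugate of $\zeta_k$. Hence $\zeta_1$ generates the dual Steenrod algebra as a ring with Dyer--Lashof operations.
\end{theorem}

In motivic homotopy theory the appropriate operations come from the norms of Bachmann and Hoyois \cite{BH}. They were constructed by Bachmann, Elmanto and Heller \cite{BEH}, and have since been used to compute motivic Hochschild homology \cite{BBDO}. Let $H=H\Z/2$ be Spitzweck's motivic cohomology spectrum over a scheme $S$, and put $\cA_{**}=\pi_{**}(H\wedge H)$. If $2$ is invertible on $S$, this algebra has Milnor generators $\tau_k$ and $\xi_k$, with conjugates $\bar\tau_k$ and $\bar\xi_k$. Our purpose is to give a short proof of the main theorem of \cite{BEH}, together with its explicit formulas.

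\begin{theorem}[{\cite[Theorem 1.4 and \S5.4]{BEH}}; see Definition \ref{def:Q} and Theorem \ref{thm:generation}]\label{thm:main}
Let $S$ be any scheme over $\Z[1/2]$.
\begin{enumerate}
\item The norms on $H\wedge H$ define additive power operations
\[ Q^i\colon \cA_{a,b}\to\cA_{a+i,\,b+\lceil i/2\rceil},\qquad i,a,b\in\Z. \]
\item For $k\ge1$ we have $Q^{2^{k+1}-2}\tau_0=\bar\tau_k$ and $Q^{2^{k+1}-3}\tau_0=\bar\xi_k$. No proper $H_{**}$-subalgebra of $\cA_{**}$ contains $\tau_0$ and is closed under the $Q^i$.
\end{enumerate}
\end{theorem}

\subsection{The total power operation}
The cohomology of $B\mu_2$ is generated by classes $s$ and $t$ of bidegrees $(1,1)$ and $(2,1)$. A class $x$ of bidegree $(2n,n)$ in the cohomology theory of an oriented normed spectrum has a total square $P(x)$, which is a power series in $s$ and $t$. This series depends on the orientation, and so does the Euler class $t$, but the quotient $Q(x)=t^{-n}P(x)$ does not. Therefore $Q$ commutes with \emph{both} unit maps $\iota,\psi\colon H\to H\wedge H$. The operations $Q^i$ are the coefficients of $Q$.

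On $(\A^2\setminus0)/\pm1$ there are classes $u$ and $v$ with $\psi(u)=u+\tau_0v$. Weights determine $Q(u)$ up to one element of $\F_2$, and the equation $Q(\psi(u))=\psi(Q(u))$ can then be solved for $Q(\tau_0)$. The unknown element is fixed by the fact that the diagonal of $S^1$ is null. The result is
\[ Q(\tau_0)=\tau_0+\frac st+\psi\Big(\frac st\Big), \]
and Theorem \ref{thm:main}(2) follows by reading off coefficients.

\subsection{Earlier work}
The proof in \cite{BEH} follows Wilson's treatment of the $C_2$-equivariant case \cite{Wil16}. It constructs a spectrum of operations and finds its Steenrod comodule structure by comparison with an equivariant motivic Tate construction. From this it derives co-Nishida relations, which it applies on $B\mu_2$ together with the Cartan formula and a comparison with Voevodsky's Steenrod operations. None of these steps is needed here, and we do not reprove those results. We rely on the basic formalism of norms and on Spitzweck's results about $H$, as \cite{BEH} also does.

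Several of our ideas are borrowed. The operation $P$, and the extraction of bistable operations from it, follow Voevodsky \cite[\S\S5, 9]{Voe}; for normed spectra see \cite[Example 7.25]{BH} and \cite[\S2.2]{Tau}. The quotient $Q$ is a cohomological version of the Tate-valued Frobenius of \cite{NS}. In topology, Wilson \cite[\S\S3.1, 5]{Wil19} observed that this Frobenius is natural regardless of module structures, and used it to recover Steinberger's formulas. His argument, which is the closest to ours, tests the operations on $B\Sigma_2$, an idea due to Bisson and Joyal \cite{BJ}. The same test, on the class $u$, is made in \cite[\S5.4]{BEH}. Our Lemma \ref{lem:diagonal} and the use of the diagonal of $S^1$ also have counterparts in \cite{BEH}.

What we add is a way to run the motivic argument directly. Naturality becomes a comparison of two Thom classes. Working modulo $v^2$ removes the need for a Cartan formula. The weight argument removes the need to know any Steenrod operation in advance.

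\subsection{Outline of the paper}
In \S\ref{sec:norms} and \S\ref{sec:cohomology} we state the results that we quote and prove two elementary lemmas. We construct the operations in \S\ref{sec:operations} and compute them on $\tau_0$ in \S\ref{sec:steinberger}. Appendix \ref{app:comparison} checks that our operations are those of \cite{BEH}; nothing else depends on it.

\subsection{Notation and conventions}
As in \cite{BEH}, schemes are quasi-compact and quasi-separated. The base $S$ is a $\Z[1/2]$-scheme, and we usually omit pullbacks from the notation. We write $T=\A^1/(\A^1\setminus0)\simeq S^1\wedge\Gm$, and $S^L$ for the Thom space of a line bundle $L$, viewed over the base of $L$. Cohomology of pointed motivic spaces is reduced: $E^{a,b}(X)=[\Sigma^\infty X,\Sigma^{a,b}E]$. If $W$ is a smash product of copies of $S^1$ and $\Gm$, then $\sigma_W$ is the suspension isomorphism from $E^{**}(X)$ to $E^{**}(W\wedge X)$. Permuting sphere factors acts on an $H$-module through a unit of $H^{0,0}(\Z[1/2])=\F_2$, so no signs occur.

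\section{Norms and diagonal maps}\label{sec:norms}

\subsection{Recollections on norms}
We use the following facts from \cite{BH}.
\begin{enumerate}
\item[(N1)] \cite[\S\S3--4]{BH} A finite \'etale map $p\colon U\to V$ induces symmetric monoidal functors $p_\otimes$ on pointed motivic spaces and on motivic spectra. They commute with $\Sigma^\infty$ and with arbitrary base change, and for the trivial double cover they are the smash product. On spaces, $p_\otimes$ is the extension by sifted colimits of $Y_+\mapsto(R_pY)_+$, where $Y$ is smooth and quasi-projective and $R_p$ is Weil restriction. For $Z\subset Y$ closed, it takes the Nisnevich sheaf $Y/(Y\setminus Z)$ to $R_pY/(R_pY\setminus R_pZ)$.
\item[(N2)] \cite[\S7]{BH} A normed spectrum $E$ is a commutative ring spectrum whose further structure includes maps $\mu_p\colon p_\otimes E_U\to E_V$, compatible with pullback, for all finite \'etale maps $p\colon U\to V$ of smooth schemes over the base. Normed maps are ring maps and commute with the $\mu_p$. The sphere is the initial normed spectrum, and the coproduct of normed spectra is their smash product.
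\item[(N3)] \cite[Theorem 13.9]{BH} Over $\Z[1/2]$, the ring spectrum $H$ is normed.
\end{enumerate}
In particular $H\wedge H$ is normed over $\Z[1/2]$, and both unit maps $H\to H\wedge H$ are normed maps.

\subsection{The diagonal}
For $m\ge1$ consider the \'etale double cover
\[ p\colon U_m=\A^m\setminus0\longrightarrow B_m=U_m/\pm1. \]
We point $B_m$ by the image of $(1,0,\dots,0)$, and embed it in $B_{m+1}$ in the usual way. Let $f\colon B_m\to\PP^{m-1}$ be the projection and put $L=f^*\cO(1)$. Splitting functions into even and odd parts gives $p_*\cO=\cO\oplus L$.

For a pointed motivic space or a motivic spectrum $X$ over $S$, put $N(X)=p_\otimes(X_{U_m})$, an object over $B_m$. If $Y$ is smooth and quasi-projective over $S$, the unit of adjunction is a map $Y_{B_m}\to R_p(Y_{U_m})$. It respects products. Since $p$ is surjective, it is also natural for pointed maps $Y_+\to Y'_+$. Extending by sifted colimits, we obtain a symmetric monoidal natural transformation on pointed motivic spaces,
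\[ \delta_X\colon X\to N(X). \]
It is compatible with base change and with restriction from $B_{m+1}$ to $B_m$. Over the base point of $B_m$ the cover is trivial, and there $\delta_X$ is the ordinary diagonal $X\to X\wedge X$.

\begin{lemma}\label{lem:diagonal}
We have $N(T)\simeq T\wedge S^L$ and $\delta_T=\id_T\wedge z$, where $z\colon S^0\to S^L$ is the zero section.
\end{lemma}
\begin{proof}
The Weil restriction $R_p\A^1$ is the vector bundle $p_*\cO=\cO\oplus L$, and by (N1) $N(T)$ is its Thom space. The map $\A^1_+\to T$ is an epimorphism of Nisnevich sheaves of sets. By naturality, $\delta_T$ is therefore induced by the unit $\A^1\to R_p\A^1$, which is the inclusion of the summand $\cO$.
\end{proof}

\section{The cohomology of $B\mu_2$}\label{sec:cohomology}

The spectrum $H$ is stable under base change and is oriented, with the additive formal group law \cite{Spi}. So every ring spectrum under $H$ has Thom isomorphisms, Gysin sequences and a projective bundle formula \cite{Deg}. Over $\Z[1/2]$, the spectrum $H$ represents the usual motivic cohomology \cite[Theorem 7.18]{Spi}. All we need to know about its coefficients is that
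\begin{equation}\label{eq:weights}
H^{0,0}(\Z[1/2])=\F_2,\qquad H^{a,b}(\Z[1/2])=0\ \text{ if $b<0$, or if $b=0$ and $a\ne0$.}
\end{equation}

\subsection{The classes $s$ and $t$}
Let $E$ be a commutative ring spectrum with a ring map $\iota\colon H\to E$. We give a class in $H$-cohomology and its image under $\iota$ the same name. Let $\theta\colon S^L\to T\wedge H$ be the Thom class, viewed as a map in $\SH(B_m)$, and put $t=\theta\circ z=c_1(L)$. Then $t^m=0$ on $B_m$. The next lemma is standard; compare \cite[\S6]{Voe} and \cite[\S11]{Spi}, where $s$ and $t$ are called $u$ and $v$.

\begin{lemma}\label{lem:Bm}
There are classes $s\in H^{1,1}(B_m)$, defined over $\Z[1/2]$ and compatible as $m$ varies, such that for every pointed motivic space $X$
\[ E^{**}(X\wedge B_{m+})=\bigoplus_{0\le r<m}E^{**}(X)\,t^r\oplus E^{**}(X)\,st^r. \]
\end{lemma}
\begin{proof}
The scheme $B_m$ is the complement of the zero section in the line bundle $\cO(-2)$ on $\PP^{m-1}$. The first Chern class of this bundle vanishes mod $2$, so the Gysin sequence reads
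\[ 0\to E^{**}(X\wedge\PP^{m-1}_+)\to E^{**}(X\wedge B_{m+})\xrightarrow{\ \partial\ }E^{*-1,*-1}(X\wedge\PP^{m-1}_+)\to0. \]
Over $\Z[1/2]$ we have $H^{1,1}(\PP^{m-1}_+)=H^{1,1}(\Z[1/2])$ by \eqref{eq:weights}. Hence there is a unique $s$ that vanishes at the base point and has $\partial s=1$. Uniqueness gives compatibility in $m$. Multiplication by $s$ splits $\partial$, and the projective bundle formula finishes the proof.
\end{proof}

We define $E^{**}(X\wedge B_+)=\lim_mE^{**}(X\wedge B_{m+})$, taking the limit in each bidegree. A homogeneous element is uniquely a series $\sum_{r\ge0}(x_r+x_r's)t^r$ with coefficients in $E^{**}(X)$. Its \emph{constant term} $x_0$ is its restriction to the base point of $B_m$. Inverting $t$ embeds these series into the corresponding Laurent series.

\subsection{The dual Steenrod algebra}
Let $\psi,\iota\colon H\to H\wedge H$ be the inclusions of the first and second factors. We regard $H\wedge H$ as an $H$-algebra through $\iota$.

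\begin{theorem}[Spitzweck, {\cite[Corollary 11.23 and Theorem 11.24]{Spi}}]\label{thm:spitzweck}
In $(H\wedge H)^{**}(B_+)$ we have
\begin{equation}\label{eq:milnor}
\psi(t)=\xi(t):=\sum_{i\ge0}\xi_it^{2^i},\qquad \psi(s)=s+\tau(t),\quad \tau(t):=\sum_{i\ge0}\tau_it^{2^i},
\end{equation}
for elements $\xi_i,\tau_i\in\cA_{**}$ that are pulled back from $\Z[1/2]$, with $\xi_0=1$ and $\tau_0\in\cA_{1,0}$. The monomials in the $\tau_i$ $(i\ge0)$ and the $\xi_i$ $(i\ge1)$ in which each $\tau_i$ occurs at most once form a basis of $\cA_{**}$ over $H_{**}$.
\end{theorem}

The conjugates $\bar\xi_i$ and $\bar\tau_i$ are the images of $\xi_i$ and $\tau_i$ under the switch automorphism $\chi$ of $H\wedge H$. Since $\chi$ interchanges $\iota$ and $\psi$, applying it to \eqref{eq:milnor} gives
\begin{equation}\label{eq:conjugates}
t=\sum_{i\ge0}\bar\xi_i\,\xi(t)^{2^i},\qquad \tau(t)=\sum_{i\ge0}\bar\tau_i\,\xi(t)^{2^i}.
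\end{equation}
In particular $\bar\xi_0=1$ and $\bar\tau_0=\tau_0$.

\section{Power operations}\label{sec:operations}

In this section $E$ is a normed spectrum over $\Z[1/2]$ with a ring map $\iota\colon H\to E$. Its structure maps $\mu\colon N(E)\to E$ in $\SH(B_m)$ are compatible as $m$ varies. Since norms commute with base change, they pull back to maps of the same form over any $S$. We work over $S$ using these pulled-back maps.

\subsection{Definition of the operations}

\begin{construction}\label{con:P}
Let $X$ be a pointed motivic space over $S$, let $n\ge0$, and let $x\colon X\to T^n\wedge E$ be a class in $E^{2n,n}(X)$. In $\SH(B_m)$ form the composite
\[ X\xrightarrow{\ \delta_X\ }N(X)\xrightarrow{N(x)}N(T)^{n}\wedge N(E)\xrightarrow{\id\wedge\mu}(T\wedge S^L)^{n}\wedge E\xrightarrow{\ \theta^n\ }T^{2n}\wedge E. \]
Powers are smash powers, and the last map multiplies by $n$ copies of the Thom class. These composites are compatible as $m$ varies, so they define the \emph{total square}
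\[ P(x)\in E^{4n,2n}(X\wedge B_+). \]
It is natural in $X$ and commutes with base change in $S$.
\end{construction}

\begin{lemma}\label{lem:P}
\begin{enumerate}
\item We have $P(1)=1$ for $1\in E^{0,0}(S^0)$.
\item We have $P(\sigma_Tx)=t\,\sigma_TP(x)$.
\item If $X=S^1\wedge X'$, then $P$ is additive and the constant term of $P(x)$ is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The unit of $E$ is a normed map.

(2) The class $\sigma_Tx$ is $\id_T\wedge x$. Since $N$ and $\delta$ are monoidal, $P(\sigma_Tx)$ is the product of $P(x)$ with $(\id_T\wedge\theta)\circ\delta_T$. By Lemma \ref{lem:diagonal}, the latter is $\id_T\wedge t$.

(3) Given $x$ and $y$, consider $(x,y)\in E^{2n,n}(X\vee X)$. Naturality for the two inclusions of $X$ shows that its total square is $(P(x),P(y))$. Naturality for the pinch map $X\to X\vee X$ then gives $P(x+y)=P(x)+P(y)$. Over the base point of $B_m$, the composite defining $P(x)$ begins with the diagonal $X\to X\wedge X$. This map is null, because the diagonal $S^1\to S^1\wedge S^1$ is null.
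\end{proof}

\begin{definition}\label{def:Q}
Let $x\in E^{a,b}(X)$. Choose $n\ge\max(0,b,a-b)$ and put $W=S^{n-a+b}\wedge\Gm^{\wedge(n-b)}$, so that $\sigma_Wx$ has bidegree $(2n,n)$. The \emph{total power operation} is
\[ Q(x)=t^{-n}\,\sigma_W^{-1}P(\sigma_Wx)\in E^{**}(X\wedge B_+)[t^{-1}]. \]
Replacing $n$ by $n+1$ replaces $W$ by $T\wedge W$, so by Lemma \ref{lem:P}(2) this is independent of $n$. The \emph{power operations} $Q^i$ are defined by
\[ Q(x)=\sum_{r\in\Z}\big(Q^{2r}(x)+Q^{2r+1}(x)\,s\big)\,t^r. \]
\end{definition}

The class $Q(x)$ has the same bidegree as $x$. Taking $X=S^0$, we therefore obtain operations
\[ Q^i\colon\pi_{a,b}E\to\pi_{a+i,\,b+\lceil i/2\rceil}E. \]

\subsection{Basic properties}

\begin{proposition}\label{prop:basic}
The operation $Q$ is additive and natural in $X$, and $Q(1)=1$. It commutes with base change and with the suspension isomorphisms $\sigma_{S^1}$ and $\sigma_{\Gm}$.
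\end{proposition}
\begin{proof}
Naturality, base change and $Q(1)=1$ are inherited from $P$. For $n$ large, $W$ contains both $S^1$ and $\Gm$ as factors. Additivity then follows from Lemma \ref{lem:P}(3). Moreover $x$, $\sigma_{S^1}x$ and $\sigma_{\Gm}x$ then have the same suspension in bidegree $(2n,n)$, which gives the last claim.
\end{proof}

For $E=H\wedge H$ this proves Theorem \ref{thm:main}(1). The next proposition takes the place of the co-Nishida relations. The map in it need not be a map of $H$-algebras.

\begin{proposition}\label{prop:natural}
Let $(E,\iota_E)$ and $(F,\iota_F)$ be as above, and let $\phi\colon E\to F$ be any normed map over $\Z[1/2]$. Then $\phi$ extends to a map $E^{**}(X\wedge B_+)[t^{-1}]\to F^{**}(X\wedge B_+)[t^{-1}]$, and
\[ \phi(Q(x))=Q(\phi(x)). \]
\end{proposition}
\begin{proof}
The classes $\phi(\theta)$ and $\theta$ are the Thom classes of $L$ for two orientations of $F$, namely those induced by $\phi\iota_E$ and $\iota_F$. Each freely generates the $F$-cohomology of the Thom space as a module over $F^{**}(B_{m+})$. So $\phi(\theta)=w\theta$ for a unique unit $w\in F^{0,0}(B_{m+})$, and by uniqueness these units are compatible as $m$ varies. Restricting to the zero section gives $\phi(t)=wt$, so $\phi$ extends to the localizations.

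Since $\phi$ commutes with suspension, we may assume that $x$ has bidegree $(2n,n)$ with $n\ge0$. Since $\phi$ commutes with $\mu$, Construction \ref{con:P} gives $\phi(P(x))=w^nP(\phi(x))$. Now divide by $\phi(t)^n=w^nt^n$.
\end{proof}

\section{The motivic Steinberger theorem}\label{sec:steinberger}

\subsection{The action on $\tau_0$}

\begin{theorem}\label{thm:formula}
Over any $\Z[1/2]$-scheme $S$ we have
\[ Q(\tau_0)=\tau_0+\frac st+\frac{s+\tau(t)}{\xi(t)}. \]
\end{theorem}
\begin{proof}
By base change we may work over $\Z[1/2]$. We evaluate $Q$ on the pointed space $X=B_2$. Write $u,v\in H^{**}(X)$ for the classes of Lemma \ref{lem:Bm} on this space, keeping the names $s,t$ for those on $B$. Then $v^2=0$, and $u,v,uv$ form a basis of the reduced cohomology of $X$ with coefficients in $H$ or in $H\wedge H$. By \eqref{eq:milnor},
\begin{equation}\label{eq:psi-u}
\psi(u)=u+\tau_0v,\qquad\psi(v)=v.
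\end{equation}

\emph{Step 1. In $H$-cohomology, $Q(u)=u+\gamma\,vs/t$ for some $\gamma\in\F_2$.}
In Definition \ref{def:Q} we may take $n=1$ and $W=S^1$. So $tQ(u)$ lies in $H^{3,2}(X\wedge B_+)$, and its constant term is zero by Lemma \ref{lem:P}(3). It is therefore a combination of products of one of $u,v,uv$ with a monomial $s^\epsilon t^r\ne1$. Every such product has weight at least $2$. Those of weight $2$ are $us$, $ut$, $vs$ and $vt$, of degrees $2$, $3$, $3$ and $4$. By \eqref{eq:weights},
\[ tQ(u)=\alpha\,ut+\gamma\,vs\qquad\text{with }\alpha,\gamma\in\F_2. \]
Now restrict to $B_1\cong\Gm$. There $v$ vanishes, and $u$ is the only nonzero class in $H^{1,1}(\Gm)$, namely $\sigma_{\Gm}1$. Proposition \ref{prop:basic} gives $Q(\sigma_{\Gm}1)=\sigma_{\Gm}1$, so $\alpha=1$.

\emph{Step 2. We have $Q(\tau_0v)=Q(\tau_0)v$.}
The class $v$ is the pullback along $f\colon B_2\to\PP^1\simeq T$ of the only nonzero class in $H^{2,1}(T)$, namely $\sigma_T1$. So multiplication by $v$ is the map $f^*\sigma_T$, which commutes with $Q$ by Proposition \ref{prop:basic}.

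\emph{Step 3. Solving for $Q(\tau_0)$.}
Proposition \ref{prop:natural} for $\iota$ shows that the formula of Step 1 also holds in $(H\wedge H)$-cohomology. By additivity, \eqref{eq:psi-u} and Step 2,
\[ Q(\psi(u))=u+\gamma\,v\,\frac st+Q(\tau_0)\,v. \]
On the other hand $\psi$ is multiplicative, so \eqref{eq:milnor} and \eqref{eq:psi-u} give
\[ \psi(Q(u))=u+\tau_0v+\gamma\,v\,\frac{s+\tau(t)}{\xi(t)}. \]
These are equal by Proposition \ref{prop:natural} for $\psi$. Comparing coefficients of $v$, we find
\begin{equation}\label{eq:gamma}
Q(\tau_0)=\tau_0+\gamma\Big(\frac st+\frac{s+\tau(t)}{\xi(t)}\Big).
\end{equation}

\emph{Step 4. We have $\gamma=1$.}
For $\tau_0\in\cA_{1,0}$ we may take $n=0$ and $W=S^1$ in Definition \ref{def:Q}. By Lemma \ref{lem:P}(3), the constant term of $Q(\tau_0)$ is zero. By \eqref{eq:gamma}, this constant term is $(1+\gamma)\tau_0$. Since $\tau_0$ is a basis element it is nonzero, so $\gamma=1$.
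\end{proof}

\subsection{Generation}

\begin{theorem}\label{thm:generation}
Over any $\Z[1/2]$-scheme $S$, and for all $k\ge1$, we have
\[ Q^{2^{k+1}-2}\tau_0=\bar\tau_k,\qquad Q^{2^{k+1}-3}\tau_0=\bar\xi_k. \]
These elements and $\tau_0$ generate $\cA_{**}$ as an $H_{**}$-algebra.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:formula}, the two left-hand sides are the coefficients of $t^{2^k-1}$ in $\tau(t)/\xi(t)$ and in $t/\xi(t)$, respectively. By \eqref{eq:conjugates},
\[ \frac{\tau(t)}{\xi(t)}=\sum_{i\ge0}\bar\tau_i\,\xi(t)^{2^i-1},\qquad \frac t{\xi(t)}=\sum_{i\ge0}\bar\xi_i\,\xi(t)^{2^i-1}. \]
So it suffices to show that the coefficient of $t^{2^k-1}$ in $\xi(t)^{2^i-1}$ is $1$ for $i=k$ and $0$ otherwise. For $i\ge k$ this holds because the series begins with $t^{2^i-1}$. For $i<k$, write the series as $\prod_{0\le j<i}\xi(t)^{2^j}$. We are in characteristic $2$, so every exponent of $t$ in each factor is a power of $2$. Every exponent in the product thus has at most $i$ nonzero binary digits, whereas $2^k-1$ has $k$.

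For the last claim, compare coefficients of $t^{2^k}$ in \eqref{eq:conjugates} to get
\[ \xi_k=\sum_{i=1}^k\bar\xi_i\,\xi_{k-i}^{2^i}\quad(k\ge1),\qquad \tau_k=\sum_{i=0}^k\bar\tau_i\,\xi_{k-i}^{2^i}. \]
By induction, all $\xi_k$ and $\tau_k$ lie in the ring generated by the $\bar\xi_i$ and $\bar\tau_i$. Since $\bar\tau_0=\tau_0$, Theorem \ref{thm:spitzweck} finishes the proof.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{remark}
The generation statement does not depend on left and right conventions. Applying $\chi$ to Theorem \ref{thm:spitzweck} shows that the $\bar\tau_k$ and $\bar\xi_k$ also generate $\cA_{**}$ over $\psi(H_{**})$. The operations formed with $\psi$ in place of $\iota$ are $\chi Q^i\chi$, and they take $\tau_0$ to $\tau_k$ and $\xi_k$.
\end{remark}

\appendix
\section{Comparison with extended powers}\label{app:comparison}

The operations of \cite{BEH} are defined by means of the motivic extended square $D_2$ of \cite{BEH21}. Unwinding that definition gives ours.

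\begin{proposition}
For $E$ as in \S\ref{sec:operations}, the operations $Q^i$ on $\pi_{**}E$ agree with those of \cite[Definitions 5.1 and 5.5]{BEH}.
\end{proposition}
\begin{proof}
By \cite[\S6]{BEH21}, $D_2(Y)$ is the geometric homotopy orbit spectrum of the $\Sigma_2$-equivariant smash square of $Y$. Using $\colim_mU_m$ as the universal free $\Sigma_2$-space, this says that
\[ D_2(Y)\simeq\colim_m\,q_\sharp N(Y),\qquad q\colon B_m\to S. \]
In these terms the structure map $D_2(E)\to E$ is adjoint to the maps $\mu$. For a pointed space $W$, the map $\Delta\colon W\wedge D_2(Y)\to D_2(W\wedge Y)$ of \cite[Construction 3.4]{BEH} is induced by $\delta_W$.

Let $x\in\pi_{a,b}E$, and let $i=2r+\epsilon$ with $\epsilon\in\{0,1\}$. Choose $n\ge\max(0,-r)$ so large that $S^{a,b}=W\wedge T^{-n}$ with $W$ as in Definition \ref{def:Q}. Consider the composite
\[ y\colon W\wedge D_2(T^{-n})\xrightarrow{\ \Delta\ }D_2(S^{a,b})\xrightarrow{D_2(x)}D_2(E)\to E. \]
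We have $N(T^{-n})\simeq(T\wedge S^L)^{-n}$. The Thom isomorphism thus identifies $H\wedge D_2(T^{-n})$ with $H\wedge T^{-2n}\wedge B_+$. It identifies the class $y$ with $P(\sigma_Wx)$, since the two are given by the same composite over each $B_m$.

In \cite{BEH} the operation with index $i$ is attached to a class $e_i$ in the homotopy of an inverse limit, whose transition maps are given by $\Delta$. Its value on $x$ is therefore the pairing of $y$ with the component of $e_i$ in $H_{**}(T^n\wedge D_2(T^{-n}))$. The class $e_i$ is chosen so that this component is dual to $s^\epsilon t^{r+n}$ \cite[\S4.2]{BEH}. Hence the value is the coefficient of $s^\epsilon t^{r+n}$ in $\sigma_W^{-1}P(\sigma_Wx)$, which is $Q^i(x)$.
\end{proof}

\end{document}
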